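\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Bergman kernels and the Levi rank]{Bergman kernels of pure power growth and the rank of the Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain whose boundary is smooth near a point $p$, and let $\delta$ be the distance to the boundary. Suppose that the Bergman kernel of $\Omega$ is comparable to $\delta^{-r-2}$ near $p$. Nikolov and Thomas conjectured that the Levi form then has constant rank $r$ near $p$. We show that the rank at $p$ lies between $\min\{r,2r-n+2\}$ and $r$, and that every nonnegative integer in this range occurs. In particular, the conjecture is true for $n\le 3$ and false for every $n\ge 4$. For boundaries of the form $\re w+|f(z)|^2=0$, where $f$ is a flat polynomial map to $\C^r$, we show that the growth condition holds exactly when the fiber of $f$ has a rational singularity.
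\end{abstract}

\maketitle

\section{Introduction}

For an open set $\Omega\subset\C^n$, let $A^2(\Omega)$ be the space of square integrable holomorphic functions, and let
$$
K_\Omega(z):=\sup\{|f(z)|^2: f\in A^2(\Omega),\ \|f\|\le 1\}
$$
be the Bergman kernel on the diagonal. We write $\delta(z)$ for the Euclidean distance from $z$ to $\partial\Omega$, and $B(x,t)$ for the ball with center $x$ and radius $t$. At a smooth boundary point $x$, we write $\nu(x)$ for the outer unit normal and $\rk(x)$ for the rank of the Levi form. Smooth always means $C^\infty$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

The main result is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain whose boundary is smooth near $p\in\partial\Omega$. Suppose that for some real number $r$ and some neighborhood $U$ of $p$,
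\begin{equation}\label{growth}
K_\Omega\asymp\delta^{-r-2}\quad\text{on }\Omega\cap U.
\end{equation}
Then $r$ is an integer with $0\le r\le n-1$, and
\begin{equation}\label{range}
\min\{r,\,2r-n+2\}\le\rk(p)\le r.
\end{equation}
Conversely, let $0\le s\le r\le n-1$ be integers with $s\ge\min\{r,2r-n+2\}$. Then there is a smoothly bounded pseudoconvex domain $\Omega\subset\C^n$, whose boundary is real algebraic near a point $p$, such that \eqref{growth} holds and $\rk(p)=s$.
\end{theorem}

The integrality of $r$ and the upper bound in \eqref{range} follow from \cite{NT}. The new assertions are the lower bound and its sharpness. Since the theorem applies at every boundary point close to $p$, it gives

\begin{corollary}\label{cor}
If $r\in\{0,n-2,n-1\}$, then \eqref{growth} implies that the Levi form has constant rank $r$ near $p$. In particular, this implication always holds for $n\le3$. It fails for every pair $(n,r)$ with $1\le r\le n-3$.
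\end{corollary}

The simplest counterexample is a domain in $\C^4$ given near the origin by
$$
\re w+|z_1^2+z_2^2+z_3^2|^2<0 .
$$
Its Bergman kernel is comparable to $\delta^{-3}$ there, although its Levi rank drops from one to zero at $z=0$.

Theorem~\ref{main} answers the following question. An affirmative answer was conjectured by Nikolov and Thomas \cite[Section~4]{NT}.

\begin{question}\label{question}
Does \eqref{growth} imply that the Levi form of $\partial\Omega$ has constant rank $r$ near $p$?
\end{question}

The relation between the Levi form and the growth of $K_\Omega$ goes back to H\"ormander \cite{Ho}. He proved that at a strongly pseudoconvex point, $\delta^{n+1}K_\Omega$ tends to a universal multiple of the Levi determinant. Lower bounds at weakly pseudoconvex points were given by Ohsawa \cite{Oh} and Ohsawa--Takegoshi \cite{OT}. Fu \cite{Fu} showed that \eqref{growth} holds whenever the Levi rank equals $r$ near $p$, so Question~\ref{question} asks for the converse of his theorem. Nikolov and Thomas proved the converse for $r=0$, which characterizes Levi-flat boundaries. For general $r$ they showed that \eqref{growth} forces the rank to equal $r$ on some nonempty open subset of $\partial\Omega\cap U$. The case $r=n-1$ can be deduced from H\"ormander's limit. The difficulty therefore lies in the intermediate ranks.

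At a point where the rank is not locally constant, the kernel depends on higher order terms of the defining function. Herbort \cite{He} found that logarithmic factors can occur, and Kamimoto \cite{Ka} described them for a class of model domains by means of Newton polyhedra. Those results concern the approach to the degenerate point itself. We study instead the nearby points of maximal rank, and estimate how the constant in Fu's upper bound behaves as they approach $p$.

\begin{theorem}\label{estimate}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain whose boundary is smooth and has Levi rank at most $r$ near $p$, where $1\le r\le n-2$. Put $l:=n-1-r$. Let $\Lambda$ be the product of the $r$ largest eigenvalues of the Levi form, and let $\Lambda^*(q,t)$ be the supremum of $\Lambda$ on $\partial\Omega\cap B(q,t)$. Then there are $\varepsilon,C>0$ such that
\begin{equation}\label{main estimate}
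\limsup_{t\to0^+}\,t^{r+2}K_\Omega(q-t\nu(q))\le C\left(\int_0^{\varepsilon}\frac{t^{2l-1}}{\Lambda^*(q,t)}\,dt\right)^{-1}
\end{equation}
for every $q\in\partial\Omega\cap B(p,\varepsilon)$ with $\rk(q)=r$.
\end{theorem}

If $\Lambda$ vanishes at $p$ to order at least $2l$, then the right side of \eqref{main estimate} is $O\bigl(1/\log(1/|q-p|)\bigr)$ as $q\to p$, and \eqref{growth} cannot hold. This rate is optimal (Remark~\ref{sharp log}).

To prove Theorem~\ref{estimate}, we rescale the extremal functions for $K_\Omega(q-t\nu(q))$. In the limit we obtain a plurisubharmonic function $u$ on the leaf of the Levi foliation through $q$, with a uniform bound for the integral of $u/\Lambda$. The leaf need not be closed, and it may run into the set where the rank drops. The weight $1/\Lambda$ is large enough to remove that set by a cut-off, so $u$ satisfies a mean value inequality on balls of fixed radius. This step adapts the monotonicity arguments of Michael--Simon \cite{MS} and Skoda \cite{Sk}.

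The counterexamples are explained by the next result.

\begin{theorem}\label{rational}
Let $f\colon\C^{n-1}\to\C^r$, $1\le r\le n-2$, be a polynomial map with $f(0)=0$, whose scheme-theoretic fiber $X:=f^{-1}(0)$ has dimension $n-1-r$ at $0$. Let $\Omega$ be a bounded pseudoconvex domain which coincides with $\{\re w+|f(z)|^2<0\}$ near the origin. Then the following are equivalent.
\begin{enumerate}
\item $K_\Omega\asymp\delta^{-r-2}$ near the origin.
\item $\limsup_{t\to0^+}t^{r+2}K_\Omega(0,-t)>0$.
\item $X$ is reduced and has at most a rational singularity at $0$.
\end{enumerate}
\end{theorem}

The link between rational singularities and boundedness of push-forward measures is due to Aizenbud--Avni \cite{AA} over $p$-adic fields and to Reiser \cite{Re} over $\mathbb R$. We use Reiser's theorem for the implication (3)$\Rightarrow$(1) only. The proof of Theorem~\ref{main} does not depend on it.

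\section{Leaves of the Levi foliation}\label{leaves}

\subsection{The Levi form and the conormal direction}

In this section and the next, $\Omega$ is a bounded pseudoconvex domain whose boundary is smooth and has Levi rank at most $r$ near $p$, where $1\le r\le n-1$. Put $l:=n-1-r$.

Let $\rho$ be the signed distance to $\partial\Omega$, so that $\rho=-\delta$ in $\Omega$. Choose $\varepsilon>0$ such that $\rho$ is smooth near the closure of $U:=B(p,3\varepsilon)$ and $\rk\le r$ on $M:=\partial\Omega\cap U$. We identify real tangent vectors with vectors in $\C^n$ and set $\theta:=2\partial\rho$. For $x\in M$ and $v\in\C^n$ we then have
$$
\theta_x(v)=\langle v,\nu(x)\rangle,\qquad d\rho_x(v)=\re\theta_x(v),\qquad |\theta_x|=1 .
$$
The Levi form is the restriction of $\sum\rho_{j\bar k}v_j\bar v_k$ to $H_x:=\ker\theta_x$. Let $N_x$ be its null space and $\lambda_1\ge\dots\ge\lambda_{n-1}\ge0$ be its eigenvalues. Since $\rk\le r$, the function
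$$
\Lambda=\lambda_1\cdots\lambda_r
$$
is the $r$-th elementary symmetric function of all the eigenvalues. It is therefore smooth and bounded on $M$. Put
$$
M_r:=\{x\in M:\Lambda(x)>0\},\qquad Z:=M\setminus M_r .
$$

\begin{lemma}\label{order}
If $\rk(p)=r-k$, then $\Lambda(x)=O(|x-p|^{2k})$ on $M$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Extend an orthonormal basis of $N_p$ to smooth orthonormal sections $e_1,\dots,e_{l+k}$ of $H$ near $p$. The value of the Levi form on $e_i(x)$ is a smooth nonnegative function which vanishes at $p$, so it is $O(|x-p|^2)$. Since the form is semidefinite, its norm on the span of the $e_i(x)$ is also $O(|x-p|^2)$. By the min-max principle, $\lambda_{r-k+1},\dots,\lambda_r$ are all $O(|x-p|^2)$.
\end{proof}

For the rest of this section let $l\ge1$. By Sommer's theorem (\cite{So}, see also \cite{Fr}), the spaces $N_x$, $x\in M_r$, are tangent to a smooth foliation of $M_r$. Its leaves are injectively immersed complex submanifolds of $\C^n$ of dimension $l$. We give each leaf $L$ its manifold topology and the volume form $dV_L$ induced by the Euclidean metric. A leaf is second countable, so it meets each foliation box in at most countably many plaques.

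The closed form in the next proof is D'Angelo's form. Its closedness is a special case of a result of Boas--Straube \cite{BS}, and we include the short argument available in constant rank.

\begin{lemma}\label{conormal}
There is a constant $A$, depending only on $\rho$, with the following property. Every point of a leaf $L$ has a neighborhood $L'\subset L$ and a smooth function $a>0$ on $L'$ such that the coefficients of $a\theta$ are holomorphic on $L'$ and $A|z|^2-\log a$ is plurisubharmonic on $L'$.
\end{lemma}

\begin{proof}
For $X\in N_x$, the linear form $2\sum\rho_{j\bar k}\bar X_k\,dz_j$ vanishes on $H_x$, so it is a multiple of $\theta_x$. Regarding $\theta$ as a $(\C^n)^*$-valued function on $L$, we get
\begin{equation}\label{dbar theta}
\bar\partial\theta=\beta\otimes\theta,\qquad \beta(X)=2\sum_{j,k}\rho_{j\bar k}\nu_j\bar X_k .
\end{equation}
Let $\eta$ be the restriction of $\im\theta$ to $TM$. Its kernel is $H$, it satisfies $\eta(i\nu)=1$, and
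$$
d\eta(X,Y)=4\im\sum_{j,k}\rho_{j\bar k}Y_j\bar X_k .
$$
Hence for a vector field $X$ on $M_r$ tangent to the leaves,
$$
\mathcal L_X\eta=\iota_Xd\eta=\alpha(X)\,\eta,\qquad \alpha:=\beta+\bar\beta .
$$
If $Y$ is another such field, the identity $\mathcal L_{[X,Y]}=[\mathcal L_X,\mathcal L_Y]$ gives $\alpha([X,Y])=X\alpha(Y)-Y\alpha(X)$. Thus $\alpha$ is closed on $L$, and locally $\alpha=-d\log a$ with $a>0$. Then $\beta=-\bar\partial\log a$, and $h:=a\theta$ is holomorphic by \eqref{dbar theta}.

Since $|h|=a$, for every $(1,0)$-vector $v$ tangent to $L$ we have
$$
\partial\bar\partial\log a^2(v,\bar v)=\frac{|(vh)^\perp|^2}{|h|^2}=|(v\theta)^\perp|^2\le|v\theta|^2,
$$
where $\perp$ denotes the component orthogonal to $\theta$. The right side is at most $|v|^2$ times a constant determined by the second derivatives of $\rho$.
\end{proof}

\subsection{A mean value inequality on the leaves}

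Let $\Delta_L$ be the Laplacian of a leaf $L$. For a smooth function $\psi$ on $\C^n$ and a unitary basis $e_1,\dots,e_l$ of $T_xL$,
\begin{equation}\label{laplacian}
\Delta_L\psi(x)=4\sum_{m=1}^l\sum_{j,k}\psi_{j\bar k}(x)\,e_{m,j}\,\bar e_{m,k}.
\end{equation}
In particular $|\Delta_L\psi|\le C_n|D^2\psi|$, however strongly the leaf is curved.

\begin{lemma}\label{removable}
Let $u\ge0$ be a plurisubharmonic function on $L$ with $\int_Lu\Lambda^{-1}dV_L<\infty$. Then
\begin{equation}\label{positivity}
\int_Lu\,\Delta_L\psi\,dV_L\ge0
\end{equation}
for every nonnegative $\psi\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is bounded, $u$ is integrable on $L$. So the integral in \eqref{positivity} converges absolutely.

Suppose first that $\psi$ vanishes near $Z$. By a partition of unity, we may assume that $M\cap\operatorname{supp}\psi$ is a compact subset of one foliation box. On each plaque of $L$ in this box, $\psi$ has compact support and $u$ is subharmonic. Hence the integral over each plaque is nonnegative, and summing over the plaques gives \eqref{positivity}.

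In general, put $d(z):=\operatorname{dist}(z,Z)$. For small $\tau>0$, mollifying the indicator function of $\{d>2\tau\}$ gives a smooth function $\chi_\tau$ with values in $[0,1]$ such that
$$
\chi_\tau=0\ \text{ if }d\le\tau,\qquad \chi_\tau=1\ \text{ if }d\ge3\tau,\qquad |D^j\chi_\tau|\le C\tau^{-j}\quad(j=1,2).
$$
The function $\Lambda$ is smooth and nonnegative, so it vanishes on $Z$ together with its differential. Hence $\Lambda\le C\tau^2$ on $M\cap\operatorname{supp}\psi\cap\{d\le3\tau\}$. It follows that on $L$,
$$
|\Delta_L(\chi_\tau\psi)-\Delta_L\psi|\le C\Lambda^{-1}\mathbf 1_{\{d\le3\tau\}},
$$
with $C$ independent of $\tau$. Since $d>0$ on $L$, dominated convergence shows that $\int_Lu\,\Delta_L(\chi_\tau\psi)\,dV_L$ tends to the left side of \eqref{positivity} as $\tau\to0$. The first case applies to $\chi_\tau\psi$, and the lemma follows.
\end{proof}

\begin{proposition}\label{mean value}
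Let $u$ be as in Lemma~\ref{removable}, and let $q\in L\cap B(p,\varepsilon)$. Then
$$
\sigma(t):=\int_{L\cap B(q,t)}u\,dV_L\ \ge\ \frac{\pi^l}{l!}\,u(q)\,t^{2l}\qquad\text{for }0<t\le\varepsilon .
$$
\end{proposition}

\begin{proof}
Let $\gamma\ge0$ be a smooth nonincreasing function on $[0,\infty)$ which vanishes on $[1,\infty)$. For $0<s\le\varepsilon^2$ put
$$
y(z):=\frac{|z-q|^2}{s},\qquad \psi(z):=\int_{y(z)}^\infty\gamma(\tau)\,d\tau .
$$
Then $\psi\in C_c^\infty(U)$ and $\psi\ge0$. Let $(z-q)^T$ be the orthogonal projection of $z-q$ to $T_zL$. By \eqref{laplacian} and $\gamma'\le0$,
$$
\frac s4\,\Delta_L\psi=-l\gamma(y)-\gamma'(y)\frac{|(z-q)^T|^2}{s}\le-l\gamma(y)-y\gamma'(y).
$$
Lemma~\ref{removable} therefore gives
$$
\frac{d}{ds}\left(s^{-l}\int_Lu\,\gamma(y)\,dV_L\right)=s^{-l-1}\int_Lu\,\bigl(-l\gamma(y)-y\gamma'(y)\bigr)\,dV_L\ge0 .
$$
Letting $\gamma$ increase to the indicator function of $[0,1)$, we see that $t^{-2l}\sigma(t)$ is nondecreasing on $(0,\varepsilon]$.

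Near $q$, the plaque through $q$ is a holomorphic graph over $T_qL$. The usual mean value inequality in this chart gives $\liminf_{t\to0}t^{-2l}\sigma(t)\ge\pi^lu(q)/l!$.
\end{proof}

\section{Construction of plurisubharmonic functions on the leaves}\label{construction}

\subsection{Preliminaries}

We will use the following theorem.

\begin{theorem}[Fu \cite{Fu}]\label{Fu}
Let $D\subset\C^n$ be a bounded pseudoconvex domain whose boundary is smooth and has constant Levi rank $m$ near $x\in\partial D$. Then $K_D\asymp\delta^{-m-2}$ in $D$ near $x$.
\end{theorem}

The constants in Theorem~\ref{Fu} depend on $x$. In this section we need them only for a normal family argument. The uniform bound will come from the next lemma. For $x\in M_r$, let $S_x:=x+N_x^\perp$, which is a complex affine subspace of dimension $r+1$.

\begin{lemma}\label{slice}
There is a constant $C_n$ such that for each $x\in M_r$ and $\varepsilon'>0$, and all sufficiently small $t>0$,
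$$
t^{r+2}|f(x-t\nu(x))|^2\le C_n\Lambda(x)\int_{\Omega\cap S_x\cap B(x,\varepsilon')}|f|^2\,dV_{S_x}\qquad\text{for all }f\in\mathcal O(\Omega).
$$
\end{lemma}

\begin{proof}
Choose unitary coordinates $(\zeta_1,\dots,\zeta_r,w)$ on $S_x$, centered at $x$, such that $w=\theta_x(z-x)$ and the Levi form is diagonal. Then on $S_x$,
$$
\rho=\re\bigl(w+P(\zeta)\bigr)+\sum_{j=1}^r\lambda_j(x)|\zeta_j|^2+O\bigl(|w|^2+|w||\zeta|+|\zeta|^3\bigr),
$$
where $P$ is a holomorphic quadratic form. On the set
$$
\Bigl\{|w+P(\zeta)+t|<\frac t4,\quad \lambda_j(x)|\zeta_j|^2<\frac t{4n}\ \text{ for }1\le j\le r\Bigr\}
$$
we have $\rho\le-t/2+O(t^{3/2})$. So this set lies in $\Omega\cap B(x,\varepsilon')$ when $t$ is small. The volume preserving map $(\zeta,w)\mapsto(\zeta,w+P(\zeta))$ takes it to a polydisc with center $(0,-t)$ and volume
$$
\frac{\pi^{r+1}t^{r+2}}{16(4n)^r\Lambda(x)} .
$$
The lemma follows from the mean value inequality on this polydisc.
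\end{proof}

\subsection{Limits of extremal functions}

From now on let $l\ge1$. Fix $q\in M_r$, let $L$ be the leaf through $q$, and put
$$
\kappa(q):=\limsup_{t\to0^+}t^{r+2}K_\Omega(q-t\nu(q)).
$$
Choose $t_j\to0^+$ and $f_j\in A^2(\Omega)$ with $\|f_j\|=1$ such that
\begin{equation}\label{extremal}
t_j^{r+2}|f_j(q-t_j\nu(q))|^2\to\kappa(q).
\end{equation}
For $x\in L$, $s>0$ and large $j$, define
$$
g_j(x,s):=t_j^{(r+2)/2}f_j(x-st_j\nu(x)).
$$

\begin{lemma}\label{limit}
After passing to a subsequence, $g_j$ converges pointwise on $L\times(0,\infty)$ to a continuous function $g$. Moreover, $L$ is covered by open sets $L'$ as in Lemma~\ref{conormal} on which $x\mapsto g(x,s/a(x))$ is holomorphic for every $s>0$.
\end{lemma}

\begin{proof}
Take $L'$ and $a$ as in Lemma~\ref{conormal}, with $L'$ so small that one coefficient of $a\theta$ has no zero. Dividing the corresponding coordinate vector by this coefficient, we get a holomorphic map $b\colon L'\to\C^n$ with $\theta(b)=1/a$. For $\re s>0$ put
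$$
\widetilde g_j(x,s):=t_j^{(r+2)/2}f_j(x-st_jb(x)).
$$
Uniformly on compact subsets of $L'\times\{\re s>0\}$,
$$
\rho(x-st_jb(x))=-\frac{t_j\re s}{a(x)}+O(t_j^2).
$$
So on each relatively compact open subset, $\widetilde g_j$ is defined and holomorphic for large $j$. Since $|f_j|^2\le K_\Omega$, Theorem~\ref{Fu} shows that these functions are locally uniformly bounded. Cover $L$ by countably many sets $L'$. By Montel's theorem and a diagonal argument, we may assume that for each of them $\widetilde g_j$ converges to a holomorphic function $\widetilde g$.

Now fix $x\in L'$ and a real $s>0$. Put
$$
y_j:=x-\frac{st_j}{a(x)}\,\nu(x),\qquad v:=s\Bigl(\frac{\nu(x)}{a(x)}-b(x)\Bigr).
$$
Then $x-st_jb(x)=y_j+t_jv$ and $\theta_x(v)=0$. Hence for $\tau\in\C$,
$$
\rho(y_j+\tau v)=-\frac{st_j}{a(x)}+O(t_j^2+|\tau|^2).
$$
For a small $c>0$ and large $j$, this is at most $-st_j/(2a(x))$ on the disc $|\tau|\le c\,t_j^{1/2}$. By Theorem~\ref{Fu}, the holomorphic function $\tau\mapsto t_j^{(r+2)/2}f_j(y_j+\tau v)$ is bounded on this disc independently of $j$. By the Cauchy estimates, its values at $\tau=0$ and $\tau=t_j$ differ by $O(t_j^{1/2})$. Therefore $g_j(x,s/a(x))\to\widetilde g(x,s)$, which proves the lemma.
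\end{proof}

\subsection{Plurisubharmonicity and integrability of the limit}

\begin{proposition}\label{psh}
There is a plurisubharmonic function $u\ge0$ on $L$ such that
$$
u(q)\ge\kappa(q)\qquad\text{and}\qquad\int_L\frac u\Lambda\,dV_L\le C,
$$
where $C$ does not depend on $q$.
\end{proposition}

\begin{proof}
Let $g$ be given by Lemma~\ref{limit}, and define
$$
v(x):=\sup_{s>0}s^{r+2}|g(x,s)|^2,\qquad x\in L .
$$
Note that
\begin{equation}\label{scaling}
s^{r+2}|g_j(x,s)|^2=(st_j)^{r+2}|f_j(x-st_j\nu(x))|^2 .
\end{equation}
So $v$ is locally bounded by Theorem~\ref{Fu}. Also $v(q)\ge|g(q,1)|^2=\kappa(q)$ by \eqref{extremal}.

On $L'$ we may replace $s$ by $s/a(x)$ in the supremum. This gives
\begin{equation}\label{local form}
e^{(r+2)A|x-q|^2}v(x)=\sup_{s>0}\ s^{r+2}\,e^{(r+2)(A|x-q|^2-\log a(x))}\,\Bigl|g\Bigl(x,\frac s{a(x)}\Bigr)\Bigr|^2 .
\end{equation}
By Lemmas~\ref{conormal} and~\ref{limit}, each function under the supremum is plurisubharmonic. By continuity it suffices to take rational $s$. Let $u$ be the upper semicontinuous regularization of the left side of \eqref{local form}. Then $u$ is plurisubharmonic on $L$, it equals the left side almost everywhere, and $u(q)\ge\kappa(q)$.

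It remains to bound the integral. Let $E\subset L$ be compact. The map $(x,\xi)\mapsto x+\xi$ from the normal bundle of $L$ to $\C^n$ has Jacobian one along the zero section and is injective on $E$. Hence for some $\varepsilon'>0$ it is injective, with Jacobian at least $1/2$, on $\{x\in E,\ |\xi|<\varepsilon'\}$. The functions
$$
m_j(x):=\int_{\Omega\cap S_x\cap B(x,\varepsilon')}|f_j|^2\,dV_{S_x}
$$
therefore satisfy $\int_Em_j\,dV_L\le2$. For fixed $x$ and $s$, apply Lemma~\ref{slice} with $t=st_j$ to \eqref{scaling}. Letting $j\to\infty$ and then taking the supremum over $s$, we obtain
$$
v(x)\le C_n\Lambda(x)\liminf_{j\to\infty}m_j(x).
$$
By Fatou's lemma, $\int_Ev\Lambda^{-1}dV_L\le2C_n$. Since $E$ is arbitrary and $|x-q|\le6\varepsilon$ on $L$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
Let $u$ be given by Proposition~\ref{psh}, and let $\sigma$ be as in Proposition~\ref{mean value}. The function $h(t):=1/\Lambda^*(q,t)$ is nonincreasing. So for $y>0$ the set $\{t\in(0,\varepsilon):h(t)>y\}$ is an interval with endpoints $0$ and $t_y$, where $t_y=0$ if it is empty. By Fubini's theorem and Proposition~\ref{mean value},
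\begin{align*}
C\ge\int_L\frac u\Lambda\,dV_L&=\int_0^\infty\Bigl(\int_{L\cap\{1/\Lambda>y\}}u\,dV_L\Bigr)dy\ \ge\int_0^\infty\sigma(t_y)\,dy\\
&\ge\frac{\pi^l}{l!}\,\kappa(q)\int_0^\infty t_y^{2l}\,dy=\frac{2l\,\pi^l}{l!}\,\kappa(q)\int_0^\varepsilon h(t)\,t^{2l-1}\,dt .
\end{align*}
This is \eqref{main estimate}.
\end{proof}

\section{Construction of domains with nonconstant Levi rank}

\subsection{Preliminaries}

Let $0\le r\le n-1$ and $l:=n-1-r$. Let $f\colon\C^{n-1}\to\C^r$ be a polynomial map such that $f(0)=0$ and $f^{-1}(0)$ has dimension $l$ at $0$. Put
$$
\varrho(z,w):=\re w+|f(z)|^2,
$$
and let $\Omega$ be a bounded domain which coincides with $\{\varrho<0\}$ near the origin. There $\delta\asymp|\varrho|$, and the Levi rank at a boundary point $(z,w)$ is the rank of $df(z)$.

Choose a linear map $\ell\colon\C^{n-1}\to\C^l$ such that $0$ is an isolated zero of $F:=(f,\ell)$. Then there is a bounded neighborhood $W$ of $0$ such that $F\colon W\to P$ is a proper map, of some degree $d$, onto a polydisc $P$ of radius $c_0$ centered at $0$, and $F^{-1}(0)\cap W=\{0\}$. We take $W$ and $c_0$ so small that $\Omega$ coincides with $\{\varrho<0\}$ on $W\times\{|w|<c_0\}$. Points of $P$ are written $(\zeta,y)\in\C^r\times\C^l$, and $J_F$ is the complex Jacobian of $F$. Sums and products over a fiber of $F$ are taken in $W$ and with multiplicities.

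\begin{lemma}\label{upper}
We have $K_\Omega\le C|\varrho|^{-r-2}$ in $\Omega$ near the origin.
\end{lemma}

\begin{proof}
For $g\in A^2(\Omega)$, the function
$$
G(\zeta,y,w):=\sum_{F(z)=(\zeta,y)}|g(z,w)|^2
$$
is continuous on $D:=\{(\zeta,y)\in P,\ |w|<c_0,\ \re w+|\zeta|^2<0\}$. It is plurisubharmonic off the branch locus, and hence on all of $D$. Since $J_F$ is bounded on $W$, a change of variables gives $\int_DG\le C\|g\|^2$.

Let $(z^0,w^0)\in\Omega$ be close to the origin. Put $(\zeta^0,y^0):=F(z^0)$ and $t:=|\varrho(z^0,w^0)|$. With $w':=w-w^0+2\langle\zeta-\zeta^0,\zeta^0\rangle$ we have
$$
\re w+|\zeta|^2=-t+\re w'+|\zeta-\zeta^0|^2 .
$$
So in the coordinates $(\zeta,y,w')$, the set $D$ contains the polydisc
$$
|\zeta_i-\zeta_i^0|^2<\frac t{4n},\qquad|y_i-y_i^0|<\frac{c_0}2,\qquad|w'|<\frac t4 .
$$
The mean value inequality gives $|g(z^0,w^0)|^2\le G(\zeta^0,y^0,w^0)\le Ct^{-r-2}\|g\|^2$.
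\end{proof}

\begin{lemma}\label{lower}
Let $B\subset\C^{n-1}$ be a ball, and suppose that the push-forward by $f$ of Lebesgue measure on $B$ has bounded density. Then for every open set $D\subset\{\varrho<0\}\cap(B\times\C)$, we have $K_D\ge c|\varrho|^{-r-2}$ on $D$.
\end{lemma}

\begin{proof}
The map $\Phi(z,w):=(f(z),w)$ sends $D$ into the Siegel domain
$$
\mathcal U:=\{(\zeta,w)\in\C^{r+1}:\re w+|\zeta|^2<0\},
$$
whose Bergman kernel is a constant multiple of $\bigl|\re w+|\zeta|^2\bigr|^{-r-2}$. If the density is at most $C$, then $\|g\circ\Phi\|_{L^2(D)}^2\le C\|g\|^2$ for all $g\in A^2(\mathcal U)$. Hence $K_D\ge C^{-1}K_{\mathcal U}\circ\Phi$.
\end{proof}

\subsection{Intersections of quadrics}

For integers $1\le k\le N$, define $Q\colon\C^N\to\C^k$ by
$$
Q_i(z):=\sum_{j=1}^Nj^{\,i-1}z_j^2,\qquad i=1,\dots,k .
$$

\begin{lemma}\label{quadrics}
If $N>2k$, then the push-forward by $Q$ of the measure $e^{-|z|^2}dV$ has bounded density.
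\end{lemma}

\begin{proof}
For $c\in\C$ one has $\int_\C e^{-|z|^2+i\re(cz^2)}dV=\pi(1+|c|^2)^{-1/2}$. So the Fourier transform of the push-forward is
$$
\int_{\C^N}e^{-|z|^2+i\re\sum_m\xi_mQ_m(z)}dV=\pi^N\prod_{j=1}^Nh_j(\xi),
$$
where $h_j:=(1+|c_j|^2)^{-1/2}$ and $c_j(\xi):=\sum_mj^{\,m-1}\xi_m$. By the Vandermonde determinant, any $k$ of the linear forms $c_j$ are coordinates on $\C^k$.

Let $I_1,\dots,I_N$ be the cyclic intervals of length $k$ in $\{1,\dots,N\}$. Each index belongs to exactly $k$ of them. By H\"older's inequality,
$$
\int_{\C^k}\prod_{j=1}^Nh_j\le\prod_{m=1}^N\Bigl(\int_{\C^k}\prod_{j\in I_m}h_j^{N/k}\Bigr)^{1/N}.
$$
Each integral on the right is a constant multiple of $\bigl(\int_\C(1+|c|^2)^{-N/(2k)}dV\bigr)^k$, which is finite because $N>2k$. The Fourier transform is thus integrable, so the density is bounded.
\end{proof}

\begin{proposition}\label{examples}
Let $0\le k\le r$, and suppose that $k=0$ or $k\le l-1$. Then there is a smoothly bounded pseudoconvex domain $\Omega\subset\C^n$, whose boundary is real algebraic near $0\in\partial\Omega$, such that $K_\Omega\asymp\delta^{-r-2}$ near $0$ and $\rk(0)=r-k$.
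\end{proposition}

\begin{proof}
Put $N:=l+k$ and
$$
f(z):=\bigl(Q_1,\dots,Q_k,z_{N+1},\dots,z_{n-1}\bigr),
$$
where the $Q_i$ depend on $z_1,\dots,z_N$ and are absent if $k=0$. Then $df(0)$ has rank $r-k$. With $\ell(z):=(z_{k+1},\dots,z_N)$, the map $(f,\ell)$ vanishes only at $0$. So $f^{-1}(0)$ has dimension $l$ at $0$. If $k\ge1$, then $N>2k$. By Lemma~\ref{quadrics}, or trivially if $k=0$, the hypothesis of Lemma~\ref{lower} holds for every ball.

Let $\chi_0\ge0$ be a smooth convex function on $\mathbb R$ which vanishes exactly on $(-\infty,1]$, and let $\chi(t):=t^3\chi_0(t)$. Then $\chi$ is convex and nondecreasing. Writing $x=(z,w)$, define
$$
\varphi(x):=\varrho(x)+\chi(|x|^2),\qquad\Omega:=\{\varphi<0\}.
$$
The function $\varphi$ is plurisubharmonic and tends to $+\infty$ at infinity. So $\Omega$ is bounded and pseudoconvex. It is contained in $\{\varrho<0\}$, and it coincides with this set in the unit ball.

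For $0<\tau\le1$, let $T_\tau$ multiply $z_1,\dots,z_N$ by $\tau^{1/4}$, the remaining $z_j$ by $\tau^{1/2}$, and $w$ by $\tau$. Then $\varrho\circ T_\tau=\tau\varrho$ and $|T_\tau x|^2\le\tau^{1/2}|x|^2$. Hence
\begin{equation}\label{dilation}
\varphi(T_\tau x)\le\tau\varphi(x)-(\tau-\tau^{3/2})\chi(|x|^2).
\end{equation}
Suppose that $\varphi(x)=0$. If $|x|\le1$, then $d\varphi=d\varrho\ne0$ at $x$. If $|x|>1$, then \eqref{dilation} shows that the derivative of $\varphi(T_\tau x)$ at $\tau=1$ is at least $\chi(|x|^2)/2>0$. Thus $\partial\Omega$ is smooth. By \eqref{dilation} again, the path $T_\tau x$ joins any $x\in\Omega$ within $\Omega$ to points arbitrarily close to the smooth boundary point $0$. So $\Omega$ is connected.

Lemmas~\ref{upper} and~\ref{lower} now give $K_\Omega\asymp|\varrho|^{-r-2}\asymp\delta^{-r-2}$ near $0$.
\end{proof}

\begin{remark}\label{sharp log}
The logarithmic decay given by Theorem~\ref{estimate} is optimal. Let $n=3$ and $f=z_1z_2$, and define $\Omega$ by $\varphi$ as above. At $q=(b,b,-|b|^4)$ with $b\ne0$ small, \eqref{main estimate} gives $\kappa(q)\le C/\log(1/|b|)$.

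For the reverse inequality, choose $R$ such that $|z_1|,|z_2|<R$ on $\Omega$. The push-forward of Lebesgue measure on this bidisc has the integrable density $m(\zeta)=2\pi\log^+(R^2/|\zeta|)$. Let $g_t$ be the normalized reproducing kernel of $\mathcal U$ at $\Phi(q-t\nu(q))$. As $t\to0$, it tends to zero uniformly outside any neighborhood of $\Phi(q)$. Since $\Phi(\Omega)$ is bounded, $\limsup_{t\to0}\|g_t\circ\Phi\|^2\le m(b^2)$. Hence $\kappa(q)\ge c/\log(1/|b|)$.
\end{remark}

\subsection{Rational singularities and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{rational}]
The implication (1)$\Rightarrow$(2) is clear.

Assume (2). There are $c>0$, $t_j\to0^+$ and $g_j\in A^2(\Omega)$ with $\|g_j\|=1$ such that the functions
$$
h_j(z):=t_j^{(r+2)/2}g_j(z,-t_j)
$$
satisfy $|h_j(0)|\ge c$. Fix a small $c_1>0$. For $0<\tau\le1$, let $P_j(\tau)\subset P$ be the polydisc given by
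$$
|\zeta_i|<\tau\Bigl(\frac{t_j}{4n}\Bigr)^{1/2},\qquad|y_i|<\tau c_1,
$$
and put $V_j(\tau):=W\cap F^{-1}(P_j(\tau))$. For large $j$, Lemma~\ref{upper} and the mean value inequality on the disc $|w+t_j|<t_j/4$ give
\begin{equation}\label{two bounds}
\sup_{V_j(1)}|h_j|\le C,\qquad\int_{V_j(1)}|h_j|^2dV\le Ct_j^r .
\end{equation}
The coefficients of the polynomial
$$
\prod_{F(z)=(\zeta,y)}\bigl(T-h_j(z)+h_j(0)\bigr)
$$
are holomorphic on $P_j(1)$ and bounded independently of $j$. At the center the polynomial equals $T^d$. By the Schwarz lemma, its lower coefficients are $O(\tau)$ on $P_j(\tau)$, so its roots there are $O(\tau^{1/d})$. Thus for some fixed $\tau$ we have $|h_j|\ge c/2$ on $V_j(\tau)$. By \eqref{two bounds},
$$
\int_{P_j(\tau)}\Theta\,dV=\operatorname{vol}V_j(\tau)\le Ct_j^r,\qquad\text{where}\quad\Theta(\zeta,y):=\sum_{F(z)=(\zeta,y)}|J_F(z)|^{-2}.
$$
The function $\Theta$ is continuous with values in $(0,\infty]$. Rescaling $\zeta$ by $t_j^{1/2}$ and applying Fatou's lemma, we get
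\begin{equation}\label{finite volume}
\int_{\{|y_i|<\tau c_1\}}\Theta(0,y)\,dV(y)<\infty .
\end{equation}

In particular, $J_F$ does not vanish identically on any component of $X$ through $0$. So $X$ is generically reduced near $0$. As a complete intersection it is Cohen--Macaulay, and hence it is reduced. Its dualizing sheaf $\omega_X$ is generated by the residue form $d\ell_1\wedge\dots\wedge d\ell_l/J_F$, which is square integrable near $0$ by \eqref{finite volume}. This form therefore extends holomorphically to any resolution $\mu\colon Y\to X$, so $\mu_*\omega_Y=\omega_X$ near $0$. By Kempf's criterion \cite[Chapter~I, \S3]{KKMS}, a Cohen--Macaulay variety with this property has rational singularities. This proves (3).

Assume (3). The map $f$ is flat at $0$, because its fiber has the expected dimension. By Elkik's theorem \cite{El}, on a Zariski neighborhood of $0$ it is flat and all its fibers have rational singularities. The same then holds for $f\times\bar f$, which is the complexification of $f$ regarded as a real polynomial map.

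Reiser's theorem \cite{Re} states that a flat morphism of smooth varieties over $\mathbb R$, all of whose fibers have rational singularities, pushes smooth compactly supported measures forward to measures with continuous density. So Lemma~\ref{lower} applies to a small ball centered at $0$. It gives $K_{\Omega\cap U'}\ge c|\varrho|^{-r-2}$ for a small ball $U'$ about the origin of $\C^n$. Since $\Omega$ is bounded and pseudoconvex, the localization theorem \cite{DFH,Oh} gives $K_\Omega\ge c'K_{\Omega\cap U'}$ near the origin. Together with Lemma~\ref{upper}, this proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \eqref{growth}. The Levi rank is lower semicontinuous and takes finitely many values. So it is locally constant on a dense open subset of $\partial\Omega$ near $p$. By Theorem~\ref{Fu}, it equals $r$ on this subset. Hence $r$ is an integer with $0\le r\le n-1$, and $\rk\le r$ near $p$ by semicontinuity. This proves \eqref{range} for $r=0$.

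Let $r\ge1$, and use the notation of Sections~\ref{leaves} and~\ref{construction}, with $\varepsilon$ so small that \eqref{growth} holds in $B(p,3\varepsilon)$. Then $M_r$ is dense in $M$, and there is $c>0$ such that
\begin{equation}\label{kappa lower}
\limsup_{t\to0^+}t^{r+2}K_\Omega(q-t\nu(q))\ge c\qquad\text{for all }q\in M_r .
\end{equation}
If $r=n-1$, then $S_q=\C^n$, and Lemma~\ref{slice} shows that $C_n\Lambda\ge c$ on $M_r$. By continuity $\Lambda(p)>0$, that is, $\rk(p)=r$.

Now let $1\le r\le n-2$, and put $k:=r-\rk(p)$. Suppose that $k\ge l$. By Lemma~\ref{order}, $\Lambda^*(q,t)\le C(t+|q-p|)^{2l}$. Therefore
$$
\int_0^\varepsilon\frac{t^{2l-1}}{\Lambda^*(q,t)}\,dt\ge c'\log\frac\varepsilon{|q-p|}.
$$
Letting $q\to p$ in $M_r$, we see that Theorem~\ref{estimate} contradicts \eqref{kappa lower}. Hence $k\le l-1=n-r-2$, which means $\rk(p)\ge2r-n+2$.

For the converse, put $k:=r-s$. The condition $s\ge\min\{r,2r-n+2\}$ says that $k=0$ or $k\le l-1$. The required domain is given by Proposition~\ref{examples}.
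\end{proof}

\end{document}
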